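\documentclass{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\mathbb{K}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sP}{\mathcal{P}}
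\newcommand{\sQ}{\mathcal{Q}}
\newcommand{\sU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Art}{\mathbf{Art}}
\newcommand{\Def}{\operatorname{Def}}
\newcommand{\Det}{\operatorname{Det}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\bExt}{\overline{\operatorname{Ext}}{}}
\newcommand{\HOM}{\mathcal{H}om}

\begin{document}

\title{On deformations of pairs (singular variety, coherent sheaf)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Mukai-Artamkin theorem for pairs $(X,\sF)$ to every coherent sheaf, perfect or not, on every projective scheme over any field. The role of the determinant is taken by a functor that also records the class of $\sF$ in the singularity category. As an application, we find equations for the deformations of all simple sheaves on nodal K3 surfaces.
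\end{abstract}

\maketitle

\section{Introduction}

Let $\sF$ be a coherent sheaf on a projective scheme $X$ over a field $\K$, and let $\Def_{(X,\sF)}$ be the functor of infinitesimal deformations of the pair. If $\sF$ is perfect, i.e., locally of finite projective dimension, then we have a line bundle $\det\sF$, a natural transformation $\Def_{(X,\sF)}\to\Def_{(X,\det\sF)}$ and trace maps
\begin{equation}\label{eq.classical}
\Tr^i\colon \Ext^i_X(\sF,\sF)\to H^i(X,\Oh_X).
\end{equation}
On a smooth variety every coherent sheaf is perfect, and the smoothness theorem of Mukai and Artamkin \cite{Art,Muk} has the following version for pairs; for complex vector bundles it goes back to \cite{Hua}.

\begin{theorem}[Iacono-Manetti \cite{IM}]\label{thm.IM}
Let $X$ be smooth and let $\K$ be algebraically closed of characteristic $0$. If $\Tr^1$ is surjective and $\Tr^2$ is injective, then $\Def_{(X,\sF)}$ is smooth over $\Def_{(X,\det\sF)}$. If $\Tr^2$ is injective, unobstructedness passes from the latter functor to the former. If $\sF$ is simple and $H^0(X,\Theta_X)=0$, the former is pro-representable.
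\end{theorem}

Two extensions are known. The trace of the obstruction to deforming a perfect complex is the obstruction to deforming its determinant; this was proved in \cite{STV} in characteristic $0$ and by Lieblich and Olsson \cite{LO} in general, and it gives the first two assertions for perfect sheaves on singular schemes. In characteristic $0$ the trace can also be replaced by the semiregularity map \cite{BLM,BF,Per,Pri}. Both extensions concern perfect complexes. On a singular variety this excludes the ideal sheaf of a singular point, and hence limits of perfect sheaves. For such sheaves neither the maps \eqref{eq.classical} nor the natural transformation are defined in general. Known results include the theorem of Fantechi, G\"ottsche and van Straten on rank one sheaves on planar curves \cite{FGvS} and the local theory of Ile \cite{Ile}; for moduli spaces on surfaces with canonical singularities see \cite{CY,PSS}.

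The goal of this paper is to remove from Theorem~\ref{thm.IM} the assumptions on the singularities of $X$ and on the field, without imposing perfectness on $\sF$. Two changes are needed.

The first concerns the trace. We use the bounded Ext groups (cf. \cite{AV}) and the maps induced by evaluation:
\begin{equation}\label{eq.trace}
\Tr^i\colon \bExt^i_X(\sF,\sF):=\HH^i\bigl(X,R\HOM(\sF,\Oh_X)\otimes^L\sF\bigr)\to H^i(X,\Oh_X).
\end{equation}
For perfect $\sF$ these are the maps \eqref{eq.classical}. If $X$ is Gorenstein of pure dimension $n$, then for every $\sF$ they are dual to the natural maps
\begin{equation}\label{eq.dual}
H^{n-i}(X,\omega_X)\to\Ext_X^{n-i}(\sF,\sF\otimes\omega_X).
\end{equation}

The second concerns the determinant. We call \emph{stable deformation} of $(X,\sF)$ a deformation of $X$ together with a deformation of the infinite tail of a locally free resolution of $\sF$. In place of a determinant line bundle, a stable deformation has a multiplicative \v{C}ech $2$-cocycle. We denote by $\Det_{(X,\sF)}$ the functor of stable deformations with a trivialisation of this cocycle (Definition~\ref{def.det}). It depends only on the class of $\sF$ in the singularity category and on its determinant, in the sense of Proposition~\ref{prop.stable}, and it equals $\Def_{(X,\det\sF)}$ when $\sF$ is perfect (Proposition~\ref{prop.finite}). Thus our main result contains Theorem~\ref{thm.IM} and its extension to perfect sheaves.

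\begin{theorem}\label{thm.main}
Let $\sF$ be a coherent sheaf on a projective scheme $X$ over a field $\K$. There is a natural transformation $\det\colon\Def_{(X,\sF)}\to\Det_{(X,\sF)}$, and for the maps \eqref{eq.trace} the following holds:
\begin{enumerate}
\item if $\Tr^1$ is surjective and $\Tr^2$ is injective, then $\det$ is smooth;
\item if $\Tr^2$ is injective and $\Det_{(X,\sF)}$ is unobstructed, then so is $\Def_{(X,\sF)}$;
\item if $\Tr^2$ is injective and $X$ is a normal variety over an algebraically closed field of characteristic $0$, then the two functors are smooth over a common functor, and the converse of (2) holds;
\item if $H^0(X,\Theta_X)=0$ and $\End(\sF)=\K$, then $\Def_{(X,\sF)}$ is pro-representable.
\end{enumerate}
\end{theorem}

Items (1), (2) and (4) also hold for deformations in mixed characteristic; the last one is elementary. The locus where $\sF$ is not perfect may have any dimension.

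For instance, by \eqref{eq.dual}, $\Tr^2$ is injective for every simple sheaf on a Gorenstein surface with trivial dualizing sheaf, even a reducible one. For K3 surfaces we obtain the following result, whose first item shows that the change of target cannot be avoided. Here $\det\sF$ is the reflexive extension of the determinant on the smooth locus, and two complete local rings have the same \emph{singularity type} if they become isomorphic after adjoining formal variables.

\begin{theorem}\label{thm.K3}
Let $\sF$ be a simple sheaf on a projective K3 surface $X$ with canonical singularities $x_1,\dots,x_k$, over an algebraically closed field of characteristic $0$.
\begin{enumerate}
\item If $\det\sF$ is invertible, then a smooth natural transformation $\Def_{(X,\sF)}\to\Def_{(X,\det\sF)}$ over $\Def_X$ exists if and only if $\sF$ is perfect.
\item If $\det\sF$ is not torsion, then $\Def_{(X,\sF)}$ is smooth over $\prod_i\Def_{(\widehat\Oh_{x_i},M_i)}$, where $M_i$ is a second syzygy of the completed stalk of $\sF$ at $x_i$.
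\item Assume that the $x_i$ are nodes, and let $z_i$ be a square matrix of variables of size $r_i=\frac12\dim\Tor_3(\sF_{x_i},\K)$. The hulls of $\Def_{(X,\sF)}$ and $\Def_\sF$ have the singularity types of
\[
\frac{R[[z_1,\dots,z_k]]}{(z_i^2-t_i,\ \sum_i\tr z_i-\lambda)}\qquad\text{and}\qquad
\frac{\K[[z_1,\dots,z_k]]}{(z_i^2,\ \sum_i\tr z_i)}
\]
respectively. Here $R$ pro-represents $\Def_X$, $t_i\in R$ is an equation of the locus where $x_i$ persists, and $\lambda\in R$ is an equation of the locus where the line bundle $(\det\sF)^{[2]}$ deforms.
\end{enumerate}
\end{theorem}

In particular, on a nodal K3 surface a simple sheaf is unobstructed if and only if $\sum r_i\le1$, and its deformation space is non-reduced as soon as it fails to be perfect at two nodes.

Our proofs use the twisting cochains of Toledo and Tong \cite{OTT,TT} instead of DG-Lie algebras, and so they need no assumption on the characteristic. Working modulo bounded maps is the usual construction of stable cohomology \cite{AV,Buc}, and retaining their trace is an idea that goes back to Tate \cite{Tat}. We do not treat the higher components of the semiregularity map.

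The paper is organised as follows. In Section~\ref{sec.homotopy} we attach a determinant to homotopies between infinite complexes. Section~\ref{sec.review} reviews twisting cochains. In Section~\ref{sec.stable} we construct and study the functor $\Det_{(X,\sF)}$, and in Section~\ref{sec.trace} we prove Theorem~\ref{thm.main}. Section~\ref{sec.isolated} deals with isolated singularities in any dimension and ends with the proof of Theorem~\ref{thm.K3}.

\section{The determinant of a homotopy}\label{sec.homotopy}

We fix a complete noetherian local ring $\Lambda$ with residue field $\K$, and denote by $\Art$ the category of Artin local $\Lambda$-algebras with residue field $\K$. Whenever $\K$ is assumed to have characteristic $0$, we take $\Lambda=\K$. We write $\m=\m_A$ for the maximal ideal of $A\in\Art$.

In this section $R$ is a flat commutative $A$-algebra and $(\bar E,\bar d)$ is a bounded above complex of finitely generated projective $R/\m R$-modules. A homogeneous map between graded modules is \emph{bounded} if it vanishes in all sufficiently negative degrees. We write $u\approx v$ if $u-v$ is bounded.

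\begin{definition}
An \emph{almost complex} is a lifting of $\bar E$ to a graded projective $R$-module $E$, together with a lifting $d$ of $\bar d$ such that $d^2\approx0$. An \emph{arrow} $\phi\colon(E,d)\to(E',d')$ is a map of degree $0$ that lifts the identity and satisfies $d'\phi\approx\phi d$. A \emph{homotopy} $h\colon\phi\Rightarrow\psi$ is an element $h\in\m\Hom^{-1}(E,E')$ such that $\psi-\phi\approx d'h+hd$. Its \emph{determinant} is
\[
\eps(h)=\det\bigl(1+d'h\phi^{-1}\mid E'^m\bigr)^{(-1)^{m+1}}\prod_{q\ge m}\det\bigl(\psi\phi^{-1}\mid E'^q\bigr)^{(-1)^q}\in1+\m R,\qquad m\ll0.
\]
\end{definition}

Arrows are invertible because $\m$ is nilpotent. The arrows $\phi$ and $\psi$ are regarded as part of the datum of $h$. For a bounded endomorphism $\theta$ of degree $0$ we put $\Tr\theta=\sum_q(-1)^q\tr\theta^q$.

\begin{lemma}\label{lem.eps}
The element $\eps(h)$ does not depend on $m\ll0$. Moreover:
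\begin{enumerate}
\item $\eps(\alpha h\beta)=\eps(h)$ for all arrows $\alpha,\beta$;
\item $\eps(h+h')=\eps(h)\eps(h')$ for $h\colon\phi\Rightarrow\psi$ and $h'\colon\psi\Rightarrow\chi$;
\item if $h,h'\colon\phi\Rightarrow\psi$ and $h'-h\approx d'k-kd$ with $k\in\m\Hom^{-2}(E,E')$, then $\eps(h')=\eps(h)$;
\item let $h\colon1\Rightarrow\psi$ and let $J\subset\m$ be an ideal with $\m J=0$. If $d^2$ and $\theta=\psi-1-dh-hd$ have coefficients in $J$, then $\eps(h)=1+\Tr\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (1) holds for each $m\ll0$, since the maps involved are only conjugated by $\alpha$. So we may assume $(E,d)=(E',d')$ and $\phi=1$. We shall use the identity $\det(1+uv)=\det(1+vu)$. Put $s_q=\det(1+dh\mid E^q)$. Since $\psi\approx(1+hd)(1+dh)$, we have $\det\psi^q=s_{q+1}s_q$ for $q\ll0$, and this gives the independence of $m$.

For (2), the relation $(1+dh)d\approx\psi d$ gives
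\[(1+dh)(1+\psi^{-1}dh')\approx1+d(h+h'),\]
and the second factor is conjugate to $1+dh'\psi^{-1}$. For (3), we have $1+dh'\approx(1-dkd)(1+dh)$, and $\det(1-dkd)=\det(1-kd^2)=1$ in low degrees. In (4), the equality $\psi=(1+hd)(1+dh)(1+\theta)$ holds in all degrees. Hence $\det\psi^q=s_{q+1}s_q(1+\tr\theta^q)$ for all $q$, and the factors $s_q$ cancel in $\eps(h)$.
\end{proof}

\begin{example}\label{ex.perfect}
Assume that $\bar E$ resolves a module of finite projective dimension. For $m\ll0$ the module $Z^m=\coker(d\colon E^{m-1}\to E^m)$ is an $A$-flat lifting of a projective module, and so it is projective. The invertible module
\[\det E=(\det Z^m)^{(-1)^m}\otimes\bigotimes_{q>m}(\det E^q)^{(-1)^q}\]
is independent of $m$, by the exact sequences $0\to Z^{m-1}\to E^m\to Z^m\to0$. It is functorial for arrows, and it is the usual determinant if $d^2=0$. For every homotopy $h\colon\phi\Rightarrow\psi$ we have
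\begin{equation}\label{eq.ratio}
\det\psi=\eps(h)\det\phi .
\end{equation}
Indeed, when $\phi=1$ the arrow $\psi$ acts on $Z^m$ as $1+hd$, whose determinant is $s_{m+1}$.
\end{example}

\begin{remark}\label{rem.rescale}
Assume that $\bar E^0$ has positive rank everywhere, so that $\tr\colon\End(E^0)\to R$ is surjective. By successive approximation, for every ideal $I\subset\m$, every $v\in1+IR$ is the determinant of an automorphism of $E^0$ congruent to $1$ modulo $I$. Composing the degree $0$ component of an arrow $\psi$ with such an automorphism will be called \emph{rescaling} $\psi$ by $v$. It produces an arrow $\psi'\approx\psi$ with $\eps(0\colon\psi\Rightarrow\psi')=v$.
\end{remark}

\section{A short review of twisting cochains}\label{sec.review}

Let $(P,\delta)$ be an associative DG-algebra, flat over $A$. The curvature of $a\in P^1$ is $\Omega(a)=\delta a+a^2$; it satisfies the Bianchi identity $\delta\Omega(a)+[a,\Omega(a)]=0$. For $a,b\in P^1$ put
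\[D_{a,b}x=\delta x+bx-(-1)^{\deg x}xa.\]
Fix $\bar a\in\bar P=P\otimes_A\K$ with zero curvature, and equip $\bar P$ with the differential $D=D_{\bar a,\bar a}$. A \emph{solution} is a lifting $a$ of $\bar a$ with $\Omega(a)=0$. A \emph{gauge} $f\colon a\to b$ is an element $f\in1+\m P^0$ with $D_{a,b}f=0$. We need the following associative form of the Goldman-Millson theorem \cite{GM}.

\begin{lemma}\label{lem.GM}
Let $\rho\colon P\to P'$ be a morphism of $A$-flat DG-algebras such that $\bar P\to\bar P'$ is surjective on $H^0$, bijective on $H^1$ and injective on $H^2$. Then:
\begin{enumerate}
\item every solution in $P'$ is gauge equivalent to the image of a solution in $P$;
\item for solutions $a,b$ in $P$, every gauge $\rho a\to\rho b$ has the form $\rho f+D_{\rho a,\rho b}k$, with $f\colon a\to b$ a gauge and $k\in\m P'^{-1}$.
\end{enumerate}
If $\rho$ is surjective, then solutions and gauges can be lifted exactly.
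\end{lemma}

\begin{proof}
The assumption says that the homotopy fibre of $\bar P\to\bar P'$ has $H^1=H^2=0$. For (1), let $a'$ be a solution and let $J\ne0$ be an ideal with $\m J=0$. By induction on the length of $A$, after a gauge we have $y=\rho a-a'\in JP'$ for some $a$ with $\Omega(a)\in JP$. Then $(\Omega(a),y)$ is a $2$-cocycle of the homotopy fibre, tensored with $J$. Hence $\Omega(a)=D\eta$ and $y=\rho\eta+D\zeta$. Thus $a-\eta$ is a solution and $1+\zeta\colon\rho(a-\eta)\to a'$ is a gauge.

For (2), filtering by the powers of $\m$ shows that the homotopy fibre of $(\m P,D_{a,b})\to(\m P',D_{\rho a,\rho b})$ has $H^1=0$. If $f'$ is the given gauge, then $(a-b,f'-1)$ is a $1$-cocycle. So $a-b=D_{a,b}x$ and $f'-1=\rho x+D_{\rho a,\rho b}k$, and we take $f=1+x$. For the last assertion, lift to $P$ the gauge in (1) and the element $k$ in (2).
\end{proof}

From now on $X$ is a projective scheme over $\K$ and $\sU=(U_1,\dots,U_s)$ is an affine open cover. By a \emph{locally free complex} we mean a bounded above complex $\sE$ of locally free sheaves of finite rank such that $\sE^0$ has positive rank everywhere. The last condition can always be achieved by adding a contractible complex.

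Let $X_A$ be a deformation of $X$. For every $i$ choose a graded projective $\Oh_{X_A}(U_i)$-module $E_i$ lifting $\sE(U_i)$. Any two choices are isomorphic, so we may regard $E=(E_i)$ as fixed once $X_A$ is given. Following \cite{OTT,TT}, let $C=C(E)$ be the $A$-flat DG-algebra with
\[C^n=\prod_{p\ge0}\ \prod_{i_0<\dots<i_p}\Hom^{n-p}(E_{i_p},E_{i_0})(U_{i_0\cdots i_p}),\]
\[
(uv)_{i_0\cdots i_{p+r}}=(-1)^{qr}u_{i_0\cdots i_p}v_{i_p\cdots i_{p+r}},\qquad
(\delta u)_{i_0\cdots i_{p+1}}=\sum_{l=1}^{p}(-1)^lu_{i_0\cdots\widehat{i_l}\cdots i_{p+1}},
\]
where $u$ has \v{C}ech degree $p$ and internal degree $q$, and $v$ has \v{C}ech degree $r$. We take $\bar a_i$ to be the differential of $\sE$, $\bar a_{ij}=1$, and the other components of $\bar a$ to be zero. Then $(\bar C,D)$ is the total \v{C}ech complex of $\HOM^*(\sE,\sE)$. The solutions in $C$ are called \emph{twisting cochains}. The next lemma is standard; cf. \cite{FIM} in characteristic $0$.

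\begin{lemma}\label{lem.twisting}
If $\sE$ is a resolution of a coherent sheaf $\sF$, then gauge classes of twisting cochains correspond naturally to isomorphism classes of deformations of $\sF$ on $X_A$.
\end{lemma}

\begin{proof}
If $a$ is a twisting cochain, then $(E_i,a_i)$ resolves a deformation of $\sF|_{U_i}$, and the maps $a_{ij}$ glue these deformations. Conversely, given $\sF_A$, flatness allows us to lift $\sE|_{U_i}$ to a resolution $(E_i,a_i)$ of $\sF_A|_{U_i}$. The map $E_i\to\sE\times_\sF\sF_A$ is a surjective quasi-isomorphism, so there are chain maps $a_{ij}$ lifting the identities of both $\sE$ and $\sF_A$.

For $p\ge2$, the equation $\Omega(a)_{i_0\cdots i_p}=0$ asks that $a_{i_0\cdots i_p}$ be a primitive of an element of $\m\Hom^{2-p}(E_{i_p},E_{i_0})$ determined by the previous components. This element is closed by the Bianchi identity. Its class lies in $\Ext^{2-p}(\sF_A,\m\sF_A)$ on $U_{i_0\cdots i_p}$. The group is zero for $p>2$, and for $p=2$ the class vanishes by the choice of the $a_{ij}$. The same induction lifts an isomorphism of deformations to a gauge.
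\end{proof}

\section{Stable deformations and their determinant}\label{sec.stable}

The cochains with bounded components form a DG-ideal $C_b\subset C$, with $A$-flat quotient. A \emph{stable cochain} is a lifting $a\in C^1$ of $\bar a$ with $\Omega(a)\approx0$. A \emph{morphism} $f\colon a\to a'$ is an element $f\in1+\m C^0$ with $D_{a,a'}f\approx0$. These are the representatives of solutions and gauges in $C/C_b$.

Write $d_i=a_i$, $g_{ij}=a_{ij}$ and $h_{ijk}=a_{ijk}$. Then
\begin{equation}\label{eq.curvature}
\Omega_i=d_i^2,\qquad\Omega_{ij}=g_{ij}d_j-d_ig_{ij},\qquad
\Omega_{ijk}=g_{ij}g_{jk}-g_{ik}+d_ih_{ijk}+h_{ijk}d_k.
\end{equation}
So the $(E_i,d_i)$ are almost complexes, the $g_{ij}$ are arrows, and $h_{ijk}\colon g_{ij}g_{jk}\Rightarrow g_{ik}$ is a homotopy. Likewise, the components $f_i$ of a morphism are arrows, and $f_{ij}\colon f_ig_{ij}\Rightarrow g'_{ij}f_j$ is a homotopy. We define \v{C}ech cochains with values in the sheaf of groups $\sG=1+\m\Oh_{X_A}$ by
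\[c(a)_{ijk}=\eps(h_{ijk}),\qquad u(f)_{ij}=\eps(f_{ij}),\]
and we denote by $\partial$ the \v{C}ech differential.

\begin{lemma}\label{lem.cu}
In the above notation:
\begin{enumerate}
\item $c(a)$ is a cocycle;
\item $c(a)=c(a')\,\partial u(f)$ for $f\colon a\to a'$, and $u(f'f)=u(f')u(f)$;
\item if $\tilde f\approx f+D_{a,a'}k$ with $k\in\m C^{-1}$, then $u(\tilde f)/u(f)$ is a coboundary;
\item $c(a)=1$ if $a$ is a twisting cochain, and $u(f)=1$ if $f$ is a gauge between twisting cochains.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\sim$ for the relation between homotopies in Lemma~\ref{lem.eps}(3). The component $ijkl$ of $\Omega(a)\approx0$, the component $ijk$ of $D_{a,a'}f\approx0$ and the component $ij$ of the assumption in (3) give, respectively,
\begin{align*}
g_{ij}h_{jkl}+h_{ijl}&\sim h_{ijk}g_{kl}+h_{ikl}&&\colon\ g_{ij}g_{jk}g_{kl}\Rightarrow g_{il},\\
f_{ij}g_{jk}+g'_{ij}f_{jk}+h'_{ijk}f_k&\sim f_ih_{ijk}+f_{ik}&&\colon\ f_ig_{ij}g_{jk}\Rightarrow g'_{ik}f_k,\\
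k_ig_{ij}+\tilde f_{ij}&\sim f_{ij}+g'_{ij}k_j&&\colon\ f_ig_{ij}\Rightarrow g'_{ij}\tilde f_j,
\end{align*}
where $k_i\colon f_i\Rightarrow\tilde f_i$. Moreover $(f'f)_{ij}=f'_if_{ij}+f'_{ij}f_j$. Applying $\eps$ and the first three items of Lemma~\ref{lem.eps}, we get (1), (2) and (3). Item (4) follows from items (1) and (4) of that lemma, with $J=0$.
\end{proof}

If $a'$ is obtained from $a$ by rescaling each $g_{ij}$ by $v_{ij}$, then $1\colon a\to a'$ is a morphism with $u=v$. By rescaling the $f_i$ we can multiply $u(f)$ by any coboundary.

\begin{definition}\label{def.det}
For $A\in\Art$, let $\St_\sE(A)$ be the set of pairs $(X_A,a)$, with $a$ a stable cochain, modulo morphisms and isomorphisms of deformations of $X$. Let $\Det_\sE(A)$ be the set of such pairs with $c(a)=1$, modulo morphisms with $u(f)=1$ and isomorphisms of deformations of $X$. We denote by $\St^0_\sE$ the image of $\Det_\sE\to\St_\sE$. If $\sE$ resolves a coherent sheaf $\sF$, we replace the subscript $\sE$ by $(X,\sF)$.
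\end{definition}

These are functors on $\Art$ by base change. Rescaling shows that $\St^0_\sE$ is defined in $\St_\sE$ by the vanishing of the class of $c(a)$ in $H^2(X,\sG)$. Lemmas~\ref{lem.twisting} and \ref{lem.cu}(4) give the natural transformation
\[\det\colon\Def_{(X,\sF)}\to\Det_{(X,\sF)}.\]

\begin{proposition}\label{prop.independence}
Up to isomorphism over $\Def_X$, the map $\Det_\sE\to\St_\sE$ does not depend on $\sU$, and it depends only on the quasi-isomorphism class of $\sE$. For resolutions of $\sF$, the isomorphisms are compatible with $\det$.
\end{proposition}

\begin{proof}
It is enough to check that the maps below are bijective for each fixed $X_A$.

Let $\sU^+$ be obtained by adding one affine open set $W$ to $\sU$. The kernel of the restriction from $\sU^+$ to $\sU$ is, up to a shift, the augmented \v{C}ech complex of the induced cover of $W$. So it is acyclic, both for $\bar C/\bar C_b$ and for the cochains with values in $\sG$. By Lemma~\ref{lem.GM}, stable cochains and morphisms extend to $\sU^+$. If $c(a)=1$ on $\sU$, then the cocycle $c$ of an extension lies in the acyclic kernel, and we make it $1$ by rescaling the new arrows $g_{ij}$. In the same way, if $f$ is a morphism between cochains with $c=1$, and $u(f)=1$ on $\sU$, then rescaling on $W$ gives $u(f)=1$ on $\sU^+$.

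Two quasi-isomorphic locally free complexes receive quasi-isomorphisms from a third one. Using mapping cylinders, we are reduced to a termwise split inclusion $\sE\subset\sE'$ with acyclic quotient $\sQ$. Take $E'=E\oplus Q$. Let $P$ be the algebra of cochains in $C(E')$ preserving $E$, modulo the bounded ones that induce zero on $Q$. Since $\sQ$ is contractible on affine open sets, the maps
\[C(E)/C_b(E)\longleftarrow P\longrightarrow C(E')/C_b(E')\]
have acyclic kernel and cokernel modulo $\m$, and Lemma~\ref{lem.GM} applies to both. This proves the assertion for $\St$.

A solution in $P$ is represented by a triangular cochain whose $Q$-block is a twisting cochain. By Lemma~\ref{lem.cu}(4), the cochain and its $E$-block have the same $c$; the same holds for $u$. We can therefore define $\Det_P$ as in Definition~\ref{def.det}, and it maps to $\Det_\sE$ and to $\Det_{\sE'}$. Both maps are surjective: use Lemma~\ref{lem.GM}(1) and rescale the $g_{ij}$ on $E^0$ so that the resulting morphism has $u=1$. Both are injective: given a morphism with $u=1$, Lemmas~\ref{lem.GM}(2) and \ref{lem.cu}(3) provide a gauge $f$ in $P$ with $u(f)$ a coboundary, and we rescale the $f_i$.

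Finally, by Lemma~\ref{lem.GM}, a twisting cochain extends to $\sU^+$, and also to a triangular twisting cochain for $\sE'$, without changing the sheaf that it defines.
\end{proof}

Recall that $\sF$ and $\sF'$ are isomorphic in the singularity category \cite{Orl} if and only if there are morphisms $\sF\to\sH\leftarrow\sF'$ in $D^b(\operatorname{Coh}X)$ with perfect cones. We call $\sF$ and $\sF'$ \emph{equivalent} if the two cones can be chosen with isomorphic determinants. Two perfect sheaves are equivalent if and only if their determinants are isomorphic.

\begin{proposition}\label{prop.stable}
If $\sF$ and $\sF'$ are equivalent, then there are compatible isomorphisms $\Det_{(X,\sF)}\cong\Det_{(X,\sF')}$ and $\St_{(X,\sF)}\cong\St_{(X,\sF')}$ over $\Def_X$.
\end{proposition}

\begin{proof}
Represent the cones by bounded complexes $\sP,\sP'$ of locally free sheaves, and $\sH$ by a locally free complex for which $\sH\to\sP$ and $\sH\to\sP'$ are chain maps. The homotopy fibres $\sE,\sE'$ of these maps are quasi-isomorphic to $\sF,\sF'$. For some $m\le0$ they coincide in degrees $<m$, and their parts of degree $\ge m$ have isomorphic determinants. Fix such an isomorphism and lift it to $X_A$ on each $U_i$.

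The cochains $c(a)$ and $u(f)$ depend only on the components of $a$ and $f$ acting between terms of degree $<m$, and on the maps induced by the $g_{ij}$ and $f_i$ on these determinants. Transfer $a$ and $f$ from $\sE$ to $\sE'$ by keeping the former, choosing the other components arbitrarily, and rescaling so that the latter are preserved. Applying this to $f=1$ shows that the class of the result is independent of the choices. The transfer in the opposite direction is the inverse.
\end{proof}

We now describe the functors when $\sF$ is perfect outside a finite set $\Sigma$ of Gorenstein closed points. Put $U=X\setminus\Sigma$ and choose an affine open set $V\supset\Sigma$. Fix an even integer $e\ge\max(2,\dim X)$ and a resolution $\sE\to\sF$, and let
\[M=\coker(\sE^{-e-1}\to\sE^{-e})|_V .\]
This sheaf is locally free outside $\Sigma$ and maximal Cohen-Macaulay at $\Sigma$, so $\Ext^i_V(M,\Oh_V)=0$ for $i>0$. After adding to $\sE$ the identity of a suitable line bundle, placed in degrees $-e$ and $-e+1$, we may assume that $\det\sE^{>-e}$ is trivial and that $M$ has an invertible direct summand. In particular $\det M=\det\sF$ on $U\cap V$.

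\begin{proposition}\label{prop.finite}
In the above situation:
\begin{enumerate}
\item $\Det_{(X,\sF)}(A)$ is the set of isomorphism classes of quadruples $(X_A,\Delta_A,M_A,\iota)$, where $\Delta_A$ deforms the line bundle $\det\sF|_U$ on $U_A$, $M_A$ deforms $M$ on $V_A$, and $\iota\colon\det M_A\to\Delta_A$ is an isomorphism of deformations over $U\cap V$;
\item $\St_{(X,\sF)}(A)$ is the set of isomorphism classes of pairs $(X_A,M_A)$, and here $M_A$ may be replaced by deformations of the completed stalks $\widehat M_x$, $x\in\Sigma$;
\item if $\sF$ is perfect, then $\Det_{(X,\sF)}=\Def_{(X,\det\sF)}$ and $\det$ is the usual transformation.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $\sU$ with $U_1=V$ and $U_i\subset U$ for $i>1$, so that all the intersections lie in $U$. We first prove (1) with an almost complex $E_1$ on $V_A$ in place of $M_A$, and with arrows in place of isomorphisms of modules. By \eqref{eq.ratio}, $c(a)=1$ means that the $\det g_{ij}$ glue the line bundles $\det E_i$ to a deformation $\Delta_A$, and $u(f)=1$ means that the $\det f_i$ glue. This defines a map from $\Det_{(X,\sF)}(A)$ to the set of quadruples.

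On an affine open subset of $U$, the complex $\sE$ is the sum of a bounded complex and a contractible one. Hence its endomorphism algebra modulo bounded maps is acyclic, and Lemma~\ref{lem.GM} applies to the surjection $C/C_b\to\End^*(E_1)/{\approx}$. Thus the almost complex $E_1$ of a quadruple extends to a stable cochain. Choose isomorphisms of deformations $\iota_i\colon\det E_i\to\Delta_A$, with $\iota_1=\iota$, and rescale so that $\det g_{ij}=\iota_i^{-1}\iota_j$. This proves surjectivity. Given an isomorphism of quadruples, its arrow on $V$ extends to a morphism $f$. Rescale the $f_i$, $i>1$, so that $\det f_i$ is the given isomorphism of line bundles. Then $u(f)=1$, which proves injectivity.

Next we pass to modules. A deformation $M_A$ has a resolution lifting $\sE^{\le-e}$. We extend it to an almost complex $E_1$ and lift the trivialisation of $\det\sE^{>-e}$, so that $\det E_1=\det M_A$. After rescaling, an isomorphism of deformations of $M$ lifts to an arrow with the same determinant. Conversely, consider the surjection
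\[\End^*(E_1^{\le-e})\to\End^*(E_1^{\le-e})/{\approx}\;=\End^*(E_1)/{\approx}.\]
Modulo $\m$ its kernel is $R\Hom(M,\Oh_V)\otimes^LM$, which has no cohomology in positive degrees. By Lemma~\ref{lem.GM}, bounded changes turn every almost complex into a complex in degrees $\le-e$, and every arrow $\phi$ between two of these into a chain map in those degrees. The determinant of the induced isomorphism $M_A\to M'_A$ differs from $\det\phi$ by an element of $\sG(V)$. Since $\Ext^1_V(M,\Oh_V)=0$, the invertible summand of $M$ lifts to a summand of $M_A$, and an automorphism of this summand corrects the difference. This proves (1).

The same argument without determinants gives the first part of (2). Modulo $\m$, the cohomology of $\End^*(E_1)/{\approx}$ in degrees $0,1,2$ consists of the stable endomorphisms of $M$, of $\Ext^1(M,M)$ and of $\Ext^2(M,M)$. These modules are supported on $\Sigma$ and unchanged by completion, so Lemma~\ref{lem.GM} gives the second part. Finally, if $\Sigma=\emptyset$ then $M$ is projective, and for given $(X_A,\Delta_A)$ the pair $(M_A,\iota)$ exists and is unique up to isomorphism. This gives (3).
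\end{proof}

\section{Trace maps and deformations of pairs}\label{sec.trace}

Let $\sE\to\sF$ be a resolution by a locally free complex, and let $\sB=\sE^\vee\otimes\sE$ be the complex of bounded endomorphisms of $\sE$. It represents $R\HOM(\sF,\Oh_X)\otimes^L\sF$, and $\bar C_b$ is its \v{C}ech complex. The trace $\Tr\colon\sB\to\Oh_X$ is a surjective morphism of complexes inducing \eqref{eq.trace}. Denoting its kernel by $\sB_0$, we get an exact sequence
\begin{equation}\label{eq.long}
\bExt^1_X(\sF,\sF)\xrightarrow{\Tr^1}H^1(\Oh_X)\to\HH^2(X,\sB_0)\to\bExt^2_X(\sF,\sF)\xrightarrow{\Tr^2}H^2(\Oh_X).
\end{equation}
If $X$ is Gorenstein of pure dimension $n$, then Grothendieck duality, adjunction and biduality give
\[\HH^i(X,\sB)^\vee=\Hom(\sB,\omega_X[n-i])=\Ext_X^{n-i}(\sF,\sF\otimes\omega_X),\]
and they identify the transpose of $\Tr^i$ with \eqref{eq.dual}.

\begin{theorem}\label{thm.obstruction}
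Let $B\to A$ be a surjection in $\Art$ whose kernel $J$ satisfies $\m_BJ=0$. Let $\xi\in\Def_{(X,\sF)}(A)$ and let $\beta\in\Det_{(X,\sF)}(B)$ be a lifting of $\det\xi$. There is a class $o\in\HH^2(X,\sB_0)\otimes J$ such that:
\begin{enumerate}
\item if $o=0$, then $\xi$ has a lifting $\xi_B$ with $\det\xi_B=\beta$;
\item if $o$ maps to zero in $\bExt^2_X(\sF,\sF)\otimes J$, then $\xi$ has a lifting with the same image as $\beta$ in $\St_{(X,\sF)}(B)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Represent $\beta$ by $(X_B,b_0)$ and $\xi$ by a twisting cochain $a$ on $X_B\otimes_BA$, so that there is a morphism $f\colon b_0\otimes_BA\to a$ with $u(f)=1$. Lift $f$ to $\tilde f$ over $B$. The stable cochain $(\tilde fb_0-\delta\tilde f)\tilde f^{-1}$ reduces to $a$ up to a bounded cochain. Lifting this difference, we get a stable cochain $b$ that lifts $a$ and for which $\tilde f\colon b_0\to b$ is a morphism. Since $u(\tilde f)\equiv1$ modulo $J$, Remark~\ref{rem.rescale} allows us to rescale the arrows $g_{ij}$ of $b$, without changing $a$, so that $u(\tilde f)=1$. Then $c(b)=1$ and $b$ represents $\beta$.

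The curvature $\Omega=\Omega(b)$ is bounded and vanishes modulo $J$. By the Bianchi identity it is a cocycle in $\bar C_b^2\otimes J$. We claim that it is traceless. Only the components $\Omega_{ijk}$ have internal degree $0$. Put $\phi=g_{ij}g_{jk}$ and consider the homotopy $h=h_{ijk}\phi^{-1}\colon1\Rightarrow g_{ik}\phi^{-1}$. The map $\phi^{-1}d_i-d_k\phi^{-1}$ has coefficients in $J$, and $h_{ijk}$ has coefficients in $\m_B$. Hence \eqref{eq.curvature} gives
\[g_{ik}\phi^{-1}-1-d_ih-hd_i=-\Omega_{ijk},\]
and by Lemma~\ref{lem.eps}(4)
\[1=c(b)_{ijk}=1-\Tr\Omega_{ijk}.\]
This proves the claim. Let $o$ be the class of $\Omega$ in $\HH^2(X,\sB_0)\otimes J$.

If $\Omega=D\eta$ with $\eta\in\bar C^1_b\otimes J$, then $b-\eta$ is a twisting cochain lifting $a$, and $1\colon b\to b-\eta$ is a morphism with $u_{ij}=1-\Tr\eta_{ij}$. This proves (2). If $o=0$ we can choose $\eta$ traceless, which proves (1).
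\end{proof}

\begin{lemma}\label{lem.normal}
If $X$ is a normal variety over an algebraically closed field of characteristic $0$, then $\Det_{(X,\sF)}\to\St^0_{(X,\sF)}$ is smooth.
\end{lemma}

\begin{proof}
Let $B\to A$ be a surjection and $X_B$ a deformation of $X$. We first show that
\begin{equation}\label{eq.pic}
H^1(X,\m_B\Oh_{X_B})\to H^1(X,\m_A\Oh_{X_A})
\end{equation}
is surjective. By the Lefschetz principle we may take $\K=\C$. Since $X$ is normal, $\operatorname{Pic}^0X=H^1(\Oh_X)/H^1(X,\Z)$ is compact \cite[Theorem 9.5.4]{Kle}, and so $H^1(X,\C)\to H^1(\Oh_X)$ is surjective. By induction on the length, $H^1(X,\C)\otimes N\to H^1(N\otimes_B\Oh_{X_B})$ is surjective for every finite $B$-module $N$. Taking $N=\m_A$, a quotient of $\m_B$, gives the assertion.

Now let $a$ and $b$ be stable cochains over $A$ and $B$ with $c(a)=1$ and $c(b)=1$, and let $f\colon b\otimes_BA\to a$ be a morphism. Then $u(f)$ is a cocycle. By \eqref{eq.pic} and the exponential map, it lifts to a cocycle $v$ over $B$. Rescaling the arrows of $b$ by $v$ preserves both the class of $b$ in $\St_{(X,\sF)}(B)$ and the equation $c(b)=1$, and it makes $u(f)=1$.
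\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
Under the assumptions of (1), the sequence \eqref{eq.long} gives $\HH^2(X,\sB_0)=0$, and we apply Theorem~\ref{thm.obstruction}(1). If $\Tr^2$ is injective, then the map $\HH^2(X,\sB_0)\to\bExt^2_X(\sF,\sF)$ is zero, so Theorem~\ref{thm.obstruction}(2) always applies. This proves (2). Combined with Lemma~\ref{lem.normal}, it shows that in (3) both functors are smooth over $\St^0_{(X,\sF)}$. The source of a smooth transformation is unobstructed if and only if its target is, and (3) follows.

Since $X$ is projective, $\Def_{(X,\sF)}$ has a hull. In (4), induction on the length of $A$ shows that the automorphisms of a deformation of the pair are the scalars in $1+\m_A$. They lift along surjections, so condition $H_4$ of \cite{Sch} holds.
\end{proof}

\begin{remark}\label{rem.fixed}
In all the above proofs the deformation of $X$ is given and never modified. Hence they apply also to $\Def_\sF$, if $\Det$ and $\St$ are defined using only the trivial deformations of $X$, without automorphisms.
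\end{remark}

For a complete noetherian local $\Lambda$-algebra $R$, let $h_R$ be the functor that it pro-represents. If $h_R$ and $h_{R'}$ are smooth over the same functor, then $R$ and $R'$ are power series rings over a common ring \cite[Section 06T2]{Sta}. Proposition~\ref{prop.stable} therefore yields a statement involving only ordinary deformations.

\begin{corollary}
Let $\sF$ and $\sF'$ be equivalent sheaves that both satisfy the assumptions of item (1), or both those of item (3), of Theorem~\ref{thm.main}. Then the hulls of $\Def_{(X,\sF)}$ and $\Def_{(X,\sF')}$ have the same singularity type. This applies to any two equivalent simple sheaves on a Gorenstein surface with $\omega_X\cong\Oh_X$ and $H^1(\Oh_X)=0$.
\end{corollary}

\section{Varieties with isolated singularities}\label{sec.isolated}

In this section $\K$ is algebraically closed of characteristic $0$, and $X$ is a normal Gorenstein projective variety of dimension $n\ge2$ with finite singular locus $\Sigma$. We keep the notation $U,V,M,\sU$ of Proposition~\ref{prop.finite} and its proof. Let $\sD=\sD_\K(X,\det\sF)$ be the coherent sheaf of derivations of the pair $(X,\det\sF)$ \cite[Section 5]{IM}. On $U$ it is the Atiyah extension of $\Theta_U$ by $\Oh_U$. In particular, $H^2(X,\sD)=0$ whenever $H^2(\Oh_X)=H^2(\Theta_X)=0$.

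\subsection{From local to global deformations}

\begin{theorem}\label{thm.local}
If $\Tr^2$ is injective and $H^2(X,\sD)=0$, then the natural transformation
\[\Def_{(X,\sF)}\to\prod_{x\in\Sigma}\Def_{(\widehat\Oh_x,\widehat M_x)}\]
is smooth.
\end{theorem}

\begin{proof}
The transformation factors through $\St_{(X,\sF)}$. By Theorem~\ref{thm.obstruction}(2), it is enough to prove that $\Det_{(X,\sF)}$ is smooth over the product. Consider a small extension $B\to A$ with kernel $J$, a quadruple $(X_A,\Delta_A,M_A,\iota)$, and liftings to $B$ of its completions at $\Sigma$. The cotangent cohomology modules $T^1_V,T^2_V$ and the modules $\Ext^1(M,M),\Ext^2(M,M)$ have finite length and are unchanged by completion. So the given liftings are induced by a lifting $V_B$ of $V_A$ and a lifting $M_B$ of $M_A$ to $V_B$.

For $i>1$, lift the pair $(U_{i,A},\Delta_A)$ arbitrarily; over $U_1\cap U$ use $(V_B,\det M_B)$. On the smooth affine sets $U_{ij}$ any two liftings are isomorphic, with automorphism group $\sD(U_{ij})\otimes J$. Hence the obstruction to gluing lies in $H^2(X,\sD)\otimes J=0$.
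\end{proof}

\begin{theorem}\label{thm.sharp}
Assume that $X$ is a local complete intersection, $\det\sF$ is invertible, $\Tr^1$ is surjective and $\Tr^2$ is injective. Assume also that either $H^2(X,\sD)=0$, or $\det\sF$ is trivial and $H^2(\Theta_X)=0$. Then there is a smooth natural transformation $\Def_{(X,\sF)}\to\Def_{(X,\det\sF)}$ over $\Def_X$ if and only if $\sF$ is perfect.
\end{theorem}

\begin{proof}
If $\sF$ is perfect, apply Theorem~\ref{thm.main} and Proposition~\ref{prop.finite}(3). Conversely, let $x\in\Sigma$. By the gluing argument above, every first order deformation of $\Oh_x$ comes from a deformation of $(X,\det\sF)$. Smooth transformations are surjective, so $\sF_x$ lifts to all of them.

Write $\Oh_x=S/(f_1,\dots,f_c)$, with $S$ regular and $f_1,\dots,f_c$ a regular sequence. Lift the differential of a free resolution of $\sF_x$ to a map $\tilde d$ over $S$, and write $\tilde d^2=\sum f_i\chi_i$. The obstruction to lifting $\sF_x$ to $S[t]/(t^2,f_1,\dots,f_i-t,\dots,f_c)$ is the class of $\chi_i$ in $\Ext^2(\sF_x,\sF_x)$. Hence every $\chi_i$ acts as zero on $\Ext^*(\sF_x,\K)$. By Gulliksen's theorem this module is finitely generated over $\K[\chi_1,\dots,\chi_c]$, see \cite[Section 9.1]{Avr}. So it is finite dimensional, and $\sF_x$ has finite projective dimension.
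\end{proof}

\subsection{Ordinary double points}

Let $S=\K[[y_0,\dots,y_n]]$ and $q=\sum y_i^2$, and let $\Cl$ be the Clifford algebra with anticommuting generators $e_i$, $e_i^2=1$. For a finite dimensional $\Z/2$-graded $\Cl$-module $W$, the odd endomorphism $\gamma=\sum y_ie_i$ of $W\otimes S$ satisfies $\gamma^2=q$. Every maximal Cohen-Macaulay $S/(q)$-module is the sum of a free module and of $M(W)=\coker(\gamma\colon W_1\otimes S\to W_0\otimes S)$ for some $W$ \cite{BEH,Kno}. Free summands split off from every deformation, and we ignore them.

Let $Z=Z_0\oplus Z_1\subset\End(W)$ be the graded commutant of $\Cl$, and consider the scheme
\[Y(W)=\{(z,t)\in Z_1\times\mathbb A^1\mid z^2=t\}.\]
For $n$ even, $W$ is a sum of $r$ copies of the simple graded module, and $z$ is an $r\times r$ matrix. For $n$ odd there are two simple graded modules, with multiplicities $r_+,r_-$ in $W$. Then $z$ is a pair of matrices $z_+,z_-$, of sizes $r_+\times r_-$ and $r_-\times r_+$, with $z_+z_-=t$ and $z_-z_+=t$.

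If $(z,t)$ is a point of $Y(W)$ with coordinates in $\m_A$, then $(\gamma+z)^2=q+t$. Replacing $\gamma$ by $\gamma+z$ thus gives a deformation $M(W,z)$ of $M(W)$ on the hypersurface $q+t=0$. For $n=2$ and $r=1$, the next lemma can be found in \cite[Lemma 11.40]{SS}.

\begin{lemma}\label{lem.node}
Let $B\to A$ be a surjection and let $t_B$ lift $t$. Every lifting of $M(W,z)$ to the hypersurface $q+t_B=0$ is isomorphic to $M(W,z_B)$, for a lifting $z_B$ of $z$ with $z_B^2=t_B$.
\end{lemma}

\begin{proof}
We may assume that $B\to A$ is small, with kernel $J$. By flatness the presentation of $M(W,z)$ over $S\otimes A$ lifts to $B$. So the given module is defined by an odd lifting $\gamma_B$ of $\gamma+z$ with $\gamma_B^2=q+t_B$. Write $\gamma_B=\gamma+\tilde z+\eta$, where $\tilde z\in Z_1\otimes\m_B$ lifts $z$ and $\eta$ has coefficients in $J$. Then $t_B-\tilde z^2=[\gamma,\eta]$. The left side is constant in $y$ and the right side vanishes at $y=0$, so both are zero.

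Since $\Cl$ is graded central simple, $\End(W)=\Cl\otimes Z$. Moreover, $(\Cl\otimes S,[\gamma,-])$ is the Koszul complex of $2y_0,\dots,2y_n$. Hence $\eta=z'+[\gamma,\zeta]$, with $z'\in Z_1\otimes J$ and $\zeta$ even with coefficients in $J$. Conjugation by $1+\zeta$ takes $\gamma_B$ to $\gamma+z_B$, where $z_B=\tilde z+z'$.
\end{proof}

\begin{corollary}\label{cor.nodes}
In the situation of Theorem~\ref{thm.local}, assume that every $x\in\Sigma$ is an ordinary double point, and let $W_x$ be the Clifford module of $\widehat M_x$. Then the hull of $\Def_{(X,\sF)}$ has the singularity type of $\prod_xY(W_x)$ at the origin. For $n$ even, the pair is unobstructed if and only if $r\le1$ at every node. For $n$ odd, it is unobstructed if and only if $r_+r_-\le1$ at every node.
\end{corollary}

\begin{proof}
The family $q+t$ is versal, so by Lemma~\ref{lem.node} the completion of $Y(W_x)$ is smooth over $\Def_{(\widehat\Oh_x,\widehat M_x)}$. Theorem~\ref{thm.local} gives the first assertion. If $W=0$, then $Y(W)$ is a line. Otherwise its tangent space at the origin is $Z_1$, so it is smooth there if and only if $z^2$ is a scalar for every $z\in Z_1$. This gives the stated conditions.
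\end{proof}

\subsection{K3 surfaces}

\begin{proof}[Proof of Theorem~\ref{thm.K3}]
We have $H^1(\Oh_X)=0$, and $\Tr^2$ is injective by \eqref{eq.dual}. We take $e=2$ in the definition of $M$.

Regular $1$-forms on $U$ extend to the minimal resolution \cite{Ste}, so $H^0(U,\Omega^1_U)=0$ and, by duality, $H^2(\Theta_X)=0$. Suppose that $H^2(X,\sD)\neq0$. By duality there is a nonzero map $\sD\to\Oh_X$. It cannot factor through $\Theta_U$, so it splits the Atiyah extension on $U$. Then a Cartier power $L$ of $\det\sF$ has a connection on $U$, and has degree $0$ on every smooth projective curve in $U$. Therefore $L\cdot H=0$ for every very ample $H$, and so $L^2=0$. By the Hodge index theorem $L$ is trivial on the minimal resolution, hence on $X$. Thus $H^2(X,\sD)=0$ unless $\det\sF$ is torsion. Since $\operatorname{Pic}X$ has no torsion, items (1) and (2) follow from Theorems~\ref{thm.sharp} and \ref{thm.local}.

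We prove (3). The ring $R$ is regular \cite{BW}, and at $x_i$ the universal family has a formal equation $uv-w^2+t_i=0$. The non-free indecomposable reflexive module on a node has all Betti numbers equal to $2$, so it occurs $r_i$ times in $\widehat M_{x_i}$. Put $R'=R[[z_1,\dots,z_k]]/(z_i^2-t_i)$. In the coordinates $u,v,w$, the modules of Lemma~\ref{lem.node} are
\begin{equation}\label{eq.matrix}
\coker\begin{pmatrix}u&w+z_i\\ w-z_i&v\end{pmatrix}.
\end{equation}
By that lemma and Proposition~\ref{prop.finite}(2), they define a smooth transformation $h_{R'}\to\St_{(X,\sF)}$. Since $\Def_{(X,\sF)}$ is smooth over $\St^0_{(X,\sF)}$, it remains to compute the inverse image of $\St^0_{(X,\sF)}$ in $h_{R'}$.

Fix a morphism $R'\to A$ and a corresponding stable cochain $a$. As $H^1(\Oh_X)=0$, the group $H^2$ of the structure sheaf of the universal family is free of rank one over $R$ and commutes with base change. After choosing a generator, the logarithm embeds $H^2(X,\sG)$ into $H^2(\Oh_{X_A})=A$. By \eqref{eq.ratio}, the class of $c(a)$ is the obstruction to extending $\det M_A$ from $U\cap V$ to a deformation of $\det\sF|_U$. Its square is the analogous obstruction for $(\det M_A)^2$. Let $L_A$ be a deformation on $V_A$ of the line bundle $L=(\det\sF)^{[2]}$, and write
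\[(\det M_A)^2=L_A\otimes N,\qquad N\in H^1(U\cap V,\sG)=\bigoplus_iH^2_{x_i}(\sG).\]
Up to signs, $2\log c(a)$ is then the sum of the obstruction $\lambda$ to deforming $L$ on $X_A$ and of the image of $\log N$ in $H^2(\Oh_{X_A})$.

We compute $N$ at $x_i$ in the completed local ring, dropping the index $i$. The module \eqref{eq.matrix} is free on $\{u\ne0\}$ and on $\{v\ne0\}$, and its determinant has transition function $\pm\det(w-z)/u^r$. Since $\det(w-z)\det(w+z)=(uv)^r$, the square of this function is
\[\Bigl(\frac vu\Bigr)^r\,\frac{\det(w-z)}{\det(w+z)}.\]
The first factor is a coboundary. Using $z^2=t$, we obtain
\[\log N=\log\frac{\det(1-z/w)}{\det(1+z/w)}=-2(\tr z)\,\zeta,\qquad
\zeta=\sum_{j\ge0}\frac{t^j}{(2j+1)\,w^{2j+1}}.\]
The class $\zeta$ is defined over $R$. It reduces to $w^{-1}=w/(uv)$, which generates the socle of $H^2_x(\Oh_X)$. The map from this socle to $H^2(\Oh_X)$ is dual to the evaluation $H^0(\omega_X)\to\omega_X\otimes\K(x)$, so it is bijective. Hence the image of $\zeta$ is a unit of $R$.

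We conclude that the inverse image of $\St^0_{(X,\sF)}$ has equation $\sum\nu_i\tr z_i=\lambda$, with units $\nu_i\in R$. Taking $\nu_iz_i$ and $\nu_i^2t_i$ as the new $z_i$ and $t_i$ gives the first ring in the statement. By Remark~\ref{rem.fixed}, the same computation with $t_i=\lambda=0$ gives the second.
\end{proof}

\begin{example}
Let $X$ be a nodal K3 surface. If $r_1,r_2>0$, then $\tr z_1$ is a nonzero nilpotent element in the second ring of Theorem~\ref{thm.K3}(3). This happens for the ideal sheaf of two nodes, where $r_1=r_2=2$. So the moduli space of stable sheaves of rank one with $c_1=0$ and $c_2=2$ is not reduced when $X$ has at least two nodes.

If $\sF$ is the skyscraper sheaf of a node, then $r=2$ and $\lambda=0$. The equations $\tr z=0$ and $z^2=t$ reduce to $t=-\det z$ on traceless matrices. They describe, as expected, the smooth total space of the universal deformation of $X$. On the other hand, $Y(W)$ is singular for $r=2$. Thus the assumption on $\det\sF$ in Theorem~\ref{thm.K3}(2) is necessary, and $\Det_{(X,\sF)}$ cannot be replaced by $\St_{(X,\sF)}$ in Theorem~\ref{thm.main}.
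\end{example}

\begin{thebibliography}{99}

\bibitem{Art} I. V. Artamkin: \emph{On deformation of sheaves.} Math. USSR-Izv. \textbf{32} (1989), 663--668.

\bibitem{Avr} L. L. Avramov: \emph{Infinite free resolutions.} In: Six lectures on commutative algebra, Progr. Math. \textbf{166}, Birkh\"auser (1998), 1--118.

\bibitem{AV} L. L. Avramov and O. Veliche: \emph{Stable cohomology over local rings.} Adv. Math. \textbf{213} (2007), 93--139.

\bibitem{BLM} R. Bandiera, E. Lepri and M. Manetti: \emph{$L_\infty$ liftings of semiregularity maps via Chern-Simons classes.} Adv. Math. \textbf{435} (2023).

\bibitem{Buc} R.-O. Buchweitz: \emph{Maximal Cohen-Macaulay modules and Tate cohomology.} Math. Surveys Monogr. \textbf{262}, AMS (2021).

\bibitem{BEH} R.-O. Buchweitz, D. Eisenbud and J. Herzog: \emph{Cohen-Macaulay modules on quadrics.} Lecture Notes in Math. \textbf{1273}, Springer (1987), 58--116.

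\bibitem{BF} R.-O. Buchweitz and H. Flenner: \emph{A semiregularity map for modules and applications to deformations.} Compositio Math. \textbf{137} (2003), 135--210.

\bibitem{BW} D. Burns and J. Wahl: \emph{Local contributions to global deformations of surfaces.} Invent. Math. \textbf{26} (1974), 67--88.

\bibitem{CY} A. Craw and R. Yamagishi: \emph{Hilbert schemes of points on canonical surfaces.} arXiv:2607.08913.

\bibitem{FGvS} B. Fantechi, L. G\"ottsche and D. van Straten: \emph{Euler number of the compactified Jacobian and multiplicity of rational curves.} J. Algebraic Geom. \textbf{8} (1999), 115--133.

\bibitem{FIM} D. Fiorenza, D. Iacono and E. Martinengo: \emph{Differential graded Lie algebras controlling infinitesimal deformations of coherent sheaves.} J. Eur. Math. Soc. \textbf{14} (2012), 521--540.

\bibitem{GM} W. M. Goldman and J. J. Millson: \emph{The deformation theory of representations of fundamental groups of compact K\"ahler manifolds.} Publ. Math. IH\'ES \textbf{67} (1988), 43--96.

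\bibitem{Hua} L. Huang: \emph{On joint moduli spaces.} Math. Ann. \textbf{302} (1995), 61--79.

\bibitem{IM} D. Iacono and M. Manetti: \emph{On deformations of pairs (manifold, coherent sheaf).} Canad. J. Math. \textbf{71} (2019), 1209--1241; arXiv:1707.06612.

\bibitem{Ile} R. Ile: \emph{Versal deformations of pairs and Cohen-Macaulay approximation.} arXiv:1907.08970.

\bibitem{Kle} S. L. Kleiman: \emph{The Picard scheme.} In: Fundamental algebraic geometry, Math. Surveys Monogr. \textbf{123}, AMS (2005), 235--321.

\bibitem{Kno} H. Kn\"orrer: \emph{Cohen-Macaulay modules on hypersurface singularities I.} Invent. Math. \textbf{88} (1987), 153--164.

\bibitem{LO} M. Lieblich and M. Olsson: \emph{Deformation theory of perfect complexes and traces.} arXiv:2104.12736.

\bibitem{Muk} S. Mukai: \emph{Symplectic structure of the moduli space of sheaves on an abelian or K3 surface.} Invent. Math. \textbf{77} (1984), 101--116.

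\bibitem{OTT} N. R. O'Brian, D. Toledo and Y. L. L. Tong: \emph{The trace map and characteristic classes for coherent sheaves.} Amer. J. Math. \textbf{103} (1981), 225--252.

\bibitem{Orl} D. Orlov: \emph{Triangulated categories of singularities and D-branes in Landau-Ginzburg models.} Proc. Steklov Inst. Math. \textbf{246} (2004), 227--248.

\bibitem{Per} A. Perry: \emph{The semiregularity theorem for equivariant noncommutative varieties.} arXiv:2604.00511.

\bibitem{Pri} J. P. Pridham: \emph{Semiregularity as a consequence of Goodwillie's theorem.} Forum Math. Sigma \textbf{12} (2024).

\bibitem{Sch} M. Schlessinger: \emph{Functors of Artin rings.} Trans. Amer. Math. Soc. \textbf{130} (1968), 208--222.

\bibitem{STV} T. Sch\"urg, B. To\"en and G. Vezzosi: \emph{Derived algebraic geometry, determinants of perfect complexes, and applications to obstruction theories for maps and complexes.} J. Reine Angew. Math. \textbf{702} (2015), 1--40.

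\bibitem{Sta} \emph{The Stacks project}, chapter ``Formal deformation theory''.

\bibitem{Ste} J. H. M. Steenbrink: \emph{Mixed Hodge structure on the vanishing cohomology.} In: Real and complex singularities (Oslo, 1976), Sijthoff and Noordhoff (1977), 525--563.

\bibitem{Tat} J. Tate: \emph{Residues of differentials on curves.} Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{1} (1968), 149--159.

\bibitem{TT} D. Toledo and Y. L. L. Tong: \emph{Duality and intersection theory in complex manifolds I.} Math. Ann. \textbf{237} (1978), 41--77.

\bibitem{PSS} \emph{Moduli spaces of semistable sheaves on primitive symplectic surfaces.} Preprint, arXiv:2612.33188.

\bibitem{SS} \emph{Surface sheaves on Calabi-Yau threefolds III. Behrend weights on singular sections and the period identity.} Preprint, arXiv:2612.11202.

\end{thebibliography}

\end{document}
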